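\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[linktocpage]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\seq}{\N^{<\N}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Embeddability of continua in Euclidean spaces is not Borel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the descriptive complexity of the embedding problem for continua in Euclidean spaces. The continua of dimension at most $n$ that embed in $\R^m$ form a complete analytic set if $2\le m\le 2n$, and a Borel set otherwise. For locally connected continua the corresponding range is $3\le m\le 2n$. If $4\le m\le 2n$, the full complexity is attained by absolute neighbourhood retracts.

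As a consequence, the planarity theorem of Kuratowski and Claytor has no analogue in any higher dimension, even if an arbitrary analytic family of forbidden subspaces is allowed. Likewise, Knaster's problem of characterising planar dendroids has no solution by such a family, nor by any Borel condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be the Hilbert cube, and let $\K$ be the space of its non-empty closed subsets with the Hausdorff metric. Every non-empty compact metrizable space, or \emph{compactum}, is homeomorphic to an element of $\K$, so we may regard a topological property of compacta as a subset of $\K$. An analytic subset of $\K$ is \emph{complete analytic} if every analytic subset of a Polish space is its preimage under a Borel map. Such a set is not Borel, and its complement is not analytic. A \emph{continuum} is a connected compactum, and a \emph{Peano continuum} is a locally connected one. We write ANR for a compact absolute neighbourhood retract.

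\begin{theorem}\label{thm:main}
Let $m$ and $n$ be positive integers.
\begin{enumerate}
\item\label{i:cont} The set of continua of dimension at most $n$ that embed in $\R^m$ is complete analytic if $2\le m\le 2n$, and Borel otherwise.
\item\label{i:peano} The set of Peano continua of dimension at most $n$ that embed in $\R^m$ is complete analytic if $3\le m\le 2n$, and Borel otherwise.
\item\label{i:anr} The set of connected ANRs of dimension at most $n$ that embed in $\R^m$ is complete analytic if $4\le m\le 2n$.
\end{enumerate}
\end{theorem}

The Borel cases follow quickly from classical results. All the others come from the following construction.

\begin{theorem}\label{thm:trees}
For each $m\ge2$ there is a Borel map $T\mapsto X_T$, from trees to continua of dimension $\lceil m/2\rceil$, such that $X_T$ embeds in $\R^m$ if and only if $T$ has an infinite branch. Every $X_T$ is a dendroid if $m=2$, a Peano continuum if $m=3$, and an ANR if $m\ge4$.
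\end{theorem}

Here, a \emph{tree} is a non-empty set of finite sequences of natural numbers that is closed under taking initial segments. A \emph{dendroid} is an arcwise connected continuum in which the intersection of any two subcontinua is connected. For $m=4$ and $m=5$, our $X_T$ is a polyhedron away from a single point.

Theorem~\ref{thm:main} concerns the old problem of recognising the subspaces of $\R^m$ intrinsically. The model solution is due to Kuratowski~\cite{Kur30} and Claytor~\cite{Claytor}: a Peano continuum embeds in $S^2$ if and only if it contains none of four specific curves. Two directions in which one would like to extend this are to drop local connectedness and to raise the dimension.

In the first direction, Knaster asked for a characterisation of the dendroids that embed in the plane; the problem is listed as open in~\cite{MM}. Charatonik, Januszkiewicz, and Ma\'ckowiak~\cite{CJM} showed that a countable list of forbidden dendroids does not suffice. In the second direction, already finite $n$--complexes in $\R^{2n}$ require infinitely many forbidden subspaces when $n\ge2$~\cite{Zaks,Ummel}. These results leave room for a list made up of explicit families with continuous parameters, and for criteria that inspect finite approximations of the space. We rule out both.

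\begin{prop}\label{p:forbidden}
Let $m\ge2$. Let $\mathcal C$ be the class of dendroids if $m=2$, of $2$--dimensional Peano continua if $m=3$, and of connected $\lceil m/2\rceil$--dimensional ANRs if $m\ge4$.
\begin{enumerate}
\item No Borel subset of $\K$ contains exactly those members of $\mathcal C$ that embed in $\R^m$, among all members of $\mathcal C$.
\item If $\mathcal F\subset\K$ is an analytic set of compacta that do not embed in $\R^m$, then some $X\in\mathcal C$ does not embed in $\R^m$ and yet contains no homeomorphic copy of a member of $\mathcal F$.
\end{enumerate}
\end{prop}

The proposition does not exclude criteria that ask for the existence of an auxiliary infinite object. Indeed, Melikhov and Shchepin~\cite[Theorem~2.2]{MS} proved that, for $n>3$, an $n$--dimensional compactum embeds in $\R^{2n}$ if and only if a van Kampen class vanishes in the cohomology of its space of unordered pairs of distinct points. By Theorem~\ref{thm:main}, the vanishing of this class is not a Borel condition, even for ANRs.

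Their paper is also the closest precursor of our construction. In~\cite[Example~2.12]{MS} they pinch a van Kampen complex and insert a compactified mapping telescope, following Sklyarenko, so that an odd linking number would have to be infinitely divisible. We borrow both the pinching and the use of divisibility. What we add is a system of such conditions indexed by a tree, which can be satisfied precisely along an infinite branch, together with an embedding for each branch. In the plane, we replace divisibility by sequences of arcs that block a sector in the limit, a device familiar from the classical non-planar dendroids.

For the descriptive set theory of continua, we refer to Darji and Marcone~\cite{DM}, to Marcone and Rosendal~\cite{MR}, who treat embeddability between two varying dendrites, and to Dud\'ak and Vejnar~\cite{DV}, who treat the homeomorphism relation. We know of no earlier determination of the complexity of embeddability in a fixed $\R^m$ with $m\ge2$. Theorem~\ref{thm:main} may be compared with the study of the algorithmic problem for finite complexes by Matou\v{s}ek, Tancer, and Wagner~\cite{MTW}.

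\subsection*{Structure}
Section~\ref{s:int} sets up intersection numbers and constructs a polyhedron in which one of them is forced to be non-zero. In Section~\ref{s:main} we deduce Theorem~\ref{thm:main} and Proposition~\ref{p:forbidden} from Theorem~\ref{thm:trees}. The latter is proved in Section~\ref{s:plane} for $m=2$, and in Section~\ref{s:higher} for $m\ge3$.

\section{From embeddings to intersection numbers}\label{s:int}

In this section $a$ and $b$ are positive integers with $a+b=m$. Homology is singular, with integer coefficients.

\subsection{Intersection numbers}
Let $E$ be an oriented closed $b$--ball and $f\colon E\to\R^m$ an embedding. Consider the open sets $V=\R^m\setminus f(\partial E)$ and $W=\R^m\setminus f(E)$. The formula $(v,y)\mapsto v-f(y)$ defines a map of pairs $(V,W)\times(E,\partial E)\to(\R^m,\R^m\setminus\{0\})$. Taking the cross product with $[E]$, we obtain a homomorphism
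\[
\ell\colon H_a(V,W)\longrightarrow H_m(\R^m,\R^m\setminus\{0\})=\Z .
\]
If $B$ is an oriented $a$--ball and $g\colon(B,\partial B)\to(V,W)$ is a map, we write $\ell(g)$ for $\ell(g_*[B])$. Up to a fixed sign, this is the Brouwer degree at $0$ of the map $(x,y)\mapsto g(x)-f(y)$ on $B\times E$. The usual properties of the degree give the following.

\begin{lemma}\label{l:degree}
Let $g,g'\colon(B,\partial B)\to(V,W)$ be maps.
\begin{enumerate}
\item\label{d:zero} If $g(B)\subset W$, then $\ell(g)=0$.
\item\label{d:close} If $g'$ is sufficiently close to $g$ in the uniform metric, then $\ell(g')=\ell(g)$.
\item\label{d:convex} If $g$ and $g'$ agree on $\partial B$ and have images in a convex subset of $V$, then $\ell(g')=\ell(g)$.
\item\label{d:add} If $B_1,\dots,B_r\subset B$ are disjoint $a$--balls whose interiors cover $g^{-1}(f(E))$, then $\ell(g)=\sum_i\ell(g|_{B_i})$.
\end{enumerate}
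\end{lemma}

\subsection{A polyhedron with a forced crossing}
Suppose now that $m\ge3$ and $\{a,b\}=\{\lfloor m/2\rfloor,\lceil m/2\rceil\}$, and put $n=\lceil m/2\rceil$. Choose an $a$--simplex $\sigma\subset\R^a\times\{0\}$ and a $b$--simplex $\tau\subset\{0\}\times\R^b$, each containing the origin $p$ in its interior. Their convex hull $\Pi$ has boundary $\partial\sigma*\partial\tau$. We take the simplices so large that $\Int\Pi$ contains the closed ball of radius $m+4$ about $p$. We write $S^m=\Pi\cup(o*\partial\Pi)$, where $o$ is a new vertex.

Let $A$ be the set consisting of $o$ and the vertices of $\sigma$ and $\tau$, so that $|A|=m+3$. Let $K$ be the abstract simplicial complex on $A$ whose faces are $\sigma$, $\tau$, and all sets of at most $n+1$ vertices that contain neither $\sigma$ nor $\tau$. The faces of the last kind are faces of $o*\partial\Pi$. Hence there is a natural map $K\to S^m$, and its only double point is $p$. We denote its image by $P$. This is a connected $n$--dimensional polyhedron, and $P\cap\Int\Pi=\Int\sigma\cup\Int\tau$.

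\begin{lemma}\label{l:nonfaces}
Any two subsets of $A$ that are not faces of $K$ intersect.
\end{lemma}

\begin{proof}
If $m=2n$, then $|A|=2n+3$ and every non-face has at least $n+2$ elements. If $m=2n-1$, then $|A|=2n+2$ and every non-face has at least $n+1$ elements. In this case, the non-faces with exactly $n+1$ elements all contain the smaller of $\sigma$ and $\tau$.
\end{proof}

The next statement is a variant of the van Kampen--Flores theorem. Its proof follows Sarkaria's deleted join argument; see~\cite[Chapter~5]{Mat}.

\begin{prop}\label{p:forced}
Let $f\colon P\to\R^m$ be an embedding, and define $\ell$ using $E=\tau$. If $D\subset\sigma$ is an $a$--ball with $p$ in its interior, then $\ell(f|_D)\ne0$.
\end{prop}

\begin{proof}
By excision, $\ell(f|_D)=\ell(f|_\sigma)$. Suppose that this number is zero, and let $g\colon K\to\R^m$ be the composition of $K\to P$ with $f$.

Let $S\cong S^{m+2}$ be the unit sphere of the $\ell^1$--norm on $\R^A$. Write $u\in S$ as $u^+-u^-$, where $u^+$ and $u^-$ are non-negative and have disjoint supports. Let $C\subset\R^A$ be the closed set of non-negative vectors whose support is empty or a face of $K$, and let $\Sigma=\{u\in S\mid u^+,u^-\in C\}$. A point of $\Sigma$ has the form $tx-(1-t)y$, with $t\in[0,1]$ and with $x$ and $y$ in disjoint faces of $K$. Define an odd map
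\[
\Phi\colon\Sigma\to\R^{m+1},\qquad tx-(1-t)y\mapsto\big(2t-1,\ tg(x)-(1-t)g(y)\big).
\]
It has exactly two zeros, which are antipodal. One of them is interior to the $(m+1)$--simplex $\Delta$ given by $x\in\sigma$ and $y\in\tau$. Since $\sigma$ and $\tau$ are maximal faces of $K$, this is a maximal simplex of $\Sigma$. Near that zero, the linear homotopy from $\Phi$ to $(2t-1,g(x)-g(y))$ has no other zeros. So the degree of $\Phi$ on $\Delta$ is $\pm\ell(f|_\sigma)=0$.

By Hopf's theorem we can change $\Phi$ in the interior of $\Delta$, and symmetrically in the interior of $-\Delta$, to an odd map without zeros. Extend the result to an odd map $\Phi'\colon S\to\R^{m+1}$, and set $\psi(u)=\dist(u^+,C)-\dist(u^-,C)$. By Lemma~\ref{l:nonfaces}, one of the two distances always vanishes. Hence $\psi(u)=0$ only if $u\in\Sigma$. Thus $(\Phi',\psi)\colon S^{m+2}\to\R^{m+2}$ is odd and has no zero, contradicting the Borsuk--Ulam theorem.
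\end{proof}

For $m\ge3$, our spaces have the form $P\cup_DZ$, where $D$ is as above and $Z\supset D$ is a compactum of dimension at most $n$. We will embed them using the following observation.

\begin{remark}\label{r:embed}
Suppose that $j\colon Z\to\Int\Pi$ is an embedding that is the identity on $D$, and that $j(Z\setminus D)$ misses $\R^a\times\{0\}$ and $\{0\}\times\R^b$. Then $P\cup_DZ$ embeds in $S^m$. Its dimension is less than $m$, so it misses a point and embeds in $\R^m$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}

We write $\seq$ for the set of finite sequences in $\N=\{0,1,2,\dots\}$. For $s\in\seq$, we denote by $|s|$ its length and by $sj$ its extension by $j\in\N$. An \emph{infinite branch} of a tree $T$ is a sequence $\xi\in\N^\N$ all of whose initial segments $\xi|d$ lie in $T$. The trees form a closed subset of $2^{\seq}$, and those with an infinite branch form a complete analytic set~\cite[Theorem~27.1]{Kechris}.

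We also recall Sierpi\'nski's criterion~\cite[\S50]{Kur68}: a continuum is locally connected if and only if, for every $\varepsilon>0$, it is a finite union of continua of diameter at most $\varepsilon$.

\begin{lemma}\label{l:analytic}
The continua, the Peano continua, and the compacta of dimension at most $n$ form Borel subsets of $\K$. The following subsets are analytic:
\begin{itemize}
\item the ANRs;
\item the compacta that embed in $\R^m$;
\item the compacta that contain a copy of a member of a given analytic set $\mathcal F\subset\K$.
\end{itemize}
\end{lemma}

\begin{proof}
The continua form a closed set. For fixed $r$ and $\varepsilon$, the unions of $r$ continua of diameter at most $\varepsilon$ form a compact set, so the Peano continua form an $F_{\sigma\delta}$. Having a cover by open subsets of $Q$ of diameter less than $\varepsilon$, no $n+2$ of which meet, is an open condition. So the compacta of dimension at most $n$ form a $G_\delta$.

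The remaining sets are projections of Borel sets, since maps from closed subsets of $Q$ to $Q$ or $\R^m$ extend over $Q$. Namely, $X$ is an ANR if and only if some $g\in C(Q,Q)$ fixes $X$ pointwise and maps a neighbourhood of $X$ into $X$. It embeds in $\R^m$ if and only if some $g\in C(Q,\R^m)$ is injective on $X$; injectivity is a $G_\delta$ condition on $(X,g)$. Finally, the pairs $(X,F)$ such that some $g\in C(Q,Q)$ maps $F$ injectively into $X$ form an analytic set, which we intersect with $\K\times\mathcal F$ and project.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All the sets in the statement are analytic by Lemma~\ref{l:analytic}. If $2\le m\le2n$, then $\lceil m/2\rceil\le n$. Since connected ANRs are Peano continua, Theorem~\ref{thm:trees} gives every assertion of completeness.

If $m\ge2n+1$, every compactum of dimension at most $n$ embeds in $\R^m$, so the sets in~\eqref{i:cont} and~\eqref{i:peano} are Borel.

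Now let $m\le2$. A Peano continuum embeds in $\R$ if and only if it contains neither a circle nor a triod. By Claytor's theorem~\cite{Claytor}, it embeds in $\R^2$ if and only if it contains neither $S^2$ nor any of four specific curves. By Lemma~\ref{l:analytic}, the set in~\eqref{i:peano} therefore has analytic complement, and it is Borel by Suslin's theorem~\cite[Theorem~14.11]{Kechris}. For $m=1$, the sets in~\eqref{i:cont} and~\eqref{i:peano} coincide.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:forbidden}]
The preimage under $T\mapsto X_T$ of a Borel set as in the first part would be the set of trees with an infinite branch, which is not Borel.

For the second part, the trees $T$ such that $X_T$ contains a copy of a member of $\mathcal F$ form an analytic set, and none of them has an infinite branch. The set of all trees without an infinite branch is not analytic. So it contains a tree $T$ outside the former set, and we take $X=X_T$.
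\end{proof}

\begin{remark}\label{r:borel}
In each construction below, $X_T$ lies in a compactum independent of $T$, which we embed in $Q$ once and for all. It is built from locally constant functions of $T$ by finite unions, closures of increasing unions, and decreasing intersections. The first operation is continuous, and the other two are limits in the Hausdorff metric. Hence $T\mapsto X_T$ is Borel.
\end{remark}

\section{Dendroids in $\R^2$}\label{s:plane}

In this section we prove Theorem~\ref{thm:trees} for $m=2$. We use polar coordinates $(\theta,r)$ about the origin $p$ of the plane, with $\theta\in\R/3\Z$. A \emph{spoke} is a radial segment starting at $p$.

Define intervals $I_s$ of directions, for $s\in\seq$, starting from $I_\varnothing=[0,1]$. If $I_s=[u,v]$, let $u_j=v-2^{-j}(v-u)$ for $j\ge0$. We call the intervals $[u_j,u_{j+1}]$ the \emph{pieces} of $I_s$, and we set $I_{sj}=[u_{j+1},u_{j+2}]$. Note that $I_{sj}\subset\Int I_s$.

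Fix a tree $T$. For each $s\in T$, draw spokes of length $2^{-|s|}$ in the directions $u_0,u_1,\dots$ and $v$. Declare a piece of $I_s$ to be \emph{blocked at height $2^{-|s|}$} unless it is $I_{sj}$ for some $sj\in T$. In addition, draw a spoke of length $1$ in the direction $2$, and declare $[1,2]$ and $[2,3]$ to be blocked at height $1$.

If $[u,u']$ is blocked at height $h$, we add a sequence of \emph{hairs} $H_i$, $i\ge2$. In the coordinates $(\theta,r)$, the hair $H_i$ is the polygonal arc with successive vertices
\[
(u,h),\qquad(u+\delta_i,h/i),\qquad(u'-\delta_i,h/i),\qquad(u'-\delta_i,h),
\]
where $\delta_i=(u'-u)/(i+1)$. These arcs are nested and meet only at $(u,h)$. Suitably parametrised, they converge uniformly to the path that runs from $(u,h)$ along one spoke to $p$, and then along the other to $(u',h)$.

Let $Z_T$ be the union of all spokes and hairs. Let $X_T$ be the abstract wedge of $Z_T$ with an arc $w$, one endpoint of which is identified with $p$.

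\begin{lemma}\label{l:dendroid}
The space $X_T$ is a $1$--dimensional dendroid.
\end{lemma}

\begin{proof}
The hairs of a blocked piece accumulate only on its two spokes. The contents of the pieces of $I_s=[u,v]$ have height at most $2^{-|s|}$, and as $j\to\infty$ they accumulate only on the spoke in the direction $v$. Outside a neighbourhood of $p$, only sequences $s$ of bounded length contribute. It follows that $Z_T$ is compact. It is arcwise connected, and it is a countable union of arcs. So it has dimension one and empty interior.

The complement of $Z_T$ is connected. Indeed, a point of the complement that lies in a blocked sector, below its height $h$, lies either above $H_2$ or between two consecutive hairs. It can be moved along this channel to height $h$, and from there radially outwards. Every other point of the complement can be moved radially outwards at once.

Since $\R^2\setminus Z_T$ is connected and dense, no subset of $Z_T$ separates the plane. By Janiszewski's theorem~\cite[\S61]{Kur68}, the union of two plane continua with disconnected intersection does separate it. Hence $Z_T$ is a dendroid, and so is its wedge with an arc.
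\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees} for $m=2$]
Suppose that $\xi$ is an infinite branch of $T$. The point $z$ of $\bigcap_dI_{\xi|d}$ is interior to every $I_{\xi|d}$. So it is not the direction of a spoke, and it lies in no blocked interval. The ray in the direction $z$ meets $Z_T$ only at $p$, and we embed $w$ in it.

Conversely, let $f\colon X_T\to\R^2$ be an embedding. For $i=0,1,2$, let $\rho_i$ be the spoke in the direction $i$, and let $E_i$ be the arc $w\cup\rho_i$. Suppose that $u$ and $u'$ are directions of spokes other than $\rho_i$. We denote by $\langle u,u'\rangle_i$ the intersection number with $f(E_i)$ of the image of a path that runs inwards along the spoke $u$ and outwards along the spoke $u'$. It does not depend on the lengths used, and
\[
\langle u,u'\rangle_i+\langle u',u''\rangle_i=\langle u,u''\rangle_i .
\]
If $[u,u']$ is blocked, its hairs miss $E_i$ and converge to such a path. So $\langle u,u'\rangle_i=0$ by Lemma~\ref{l:degree}\eqref{d:zero} and~\eqref{d:close}.

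By the Sch\"onflies theorem, $f(w\cup\rho_0\cup\rho_1\cup\rho_2)$ is a standard cross up to a homeomorphism of the plane. If $\rho_i$ is the arm opposite to $w$, the other two arms have intersection number $\pm1$ with $f(E_i)$. Since $[1,2]$ and $[2,3]$ are blocked, $i$ is neither $0$ nor $1$. Therefore $\langle0,1\rangle_2\ne0$.

For $s\in T$ with $I_s=[u,v]$, put $x_s=\langle u,v\rangle_2$. For every $N$ we have
\[
x_s=\sum_{j<N}\langle u_j,u_{j+1}\rangle_2+\langle u_N,v\rangle_2 .
\]
The spokes of length $2^{-|s|}$ in the directions $u_N$ converge to the one in the direction $v$. By Lemma~\ref{l:degree}\eqref{d:close}, the last term equals $\langle v,v\rangle_2=0$ for large $N$. Blocked pieces contribute zero. Thus, if $x_s\ne0$, then $x_{sj}\ne0$ for some $sj\in T$. Starting from $x_\varnothing\ne0$, we obtain an infinite branch.
\end{proof}

\section{Locally connected continua in $\R^m$}\label{s:higher}

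We now prove Theorem~\ref{thm:trees} for $m\ge3$, using the polyhedron $P$ of Section~\ref{s:int}. Throughout, intersection numbers are taken with $E=\tau$.

\subsection{Peano continua in $\R^3$}
Let $m=3$, $a=2$, and $b=1$. Choose closed round discs $B_s\subset\R^2$, for $s\in\seq$, such that $B=B_\varnothing$ is the unit disc and:
\begin{itemize}
\item the discs $B_{s0},B_{s1},\dots$ are disjoint, lie in $B_s$, have at most half its radius, and are tangent to $\partial B_s$;
\item if $s\ne\varnothing$, none of them contains the point where $B_s$ touches the boundary of its predecessor.
\end{itemize}
In particular, $B_{sjk}\subset\Int B_s$. For a tree $T$ and $k\ge0$, set
\[
\Lambda_k=\bigcup_{s\in T,\ |s|\le k}\partial B_s,\qquad
F_k=B\setminus\bigcup_{s\in T,\ |s|=k}\Int B_s .
\]
Then $\Lambda_k\subset F_k$. In the cone $B\times[0,1]/B\times\{0\}$, with apex $p$, let
\[
Z_T=\bigcup_{k\ge0}Z^k,\qquad Z^k=\big(\Lambda_k\times[0,2^{-k}]\big)\cup\big(F_k\times\{2^{-k}\}\big).
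\]
We identify $Z^0$, which is the cone on $\partial B$, with the unit disc $D\subset\sigma$ via $(x,r)\mapsto rx$. Set $X_T=P\cup_DZ_T$.

\begin{lemma}\label{l:peano}
The space $X_T$ is a $2$--dimensional Peano continuum.
\end{lemma}

\begin{proof}
By Sierpi\'nski's criterion, the union of a Peano continuum with a sequence of Peano continua that meet it, and whose diameters tend to zero, is a Peano continuum. By induction, each $\Lambda_k$ is therefore a Peano continuum. So is $F_k$: a segment between two of its points can be rerouted along the boundaries of the removed discs, which multiplies its length by at most $\pi/2$. Hence each $Z^k$ is a Peano continuum of dimension at most $2$. The sets $Z^k$ shrink to $p\in P$, and the claim follows from the first sentence and the countable sum theorem for dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees} for $m=3$]
Suppose that $\xi$ is an infinite branch of $T$. The point $z$ of $\bigcap_dB_{\xi|d}$ is interior to every $B_{\xi|d}$, so it lies in no $F_k$. Choose a homeomorphism $(\theta,\rho)\colon B\setminus\{z\}\to S^1\times[0,1)$ that restricts to $x\mapsto(x,0)$ on $\partial B$. Then $(x,r)\mapsto(r\theta(x),r\rho(x))$ embeds $Z_T$ as required in Remark~\ref{r:embed}.

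Conversely, let $f\colon X_T\to\R^3$ be an embedding. For $s\in T$, let $x_s$ be the value of $\ell$ on the restriction of $f$ to the cone $\partial B_s\times[0,r]$. This does not depend on $r\in(0,2^{-|s|}]$, and $x_\varnothing\ne0$ by Proposition~\ref{p:forced}.

Fix $s\in T$. Let $U$ be an open ball about $f(p)$ that misses $f(\partial\tau)$. Choose $k>|s|$ with $f(Z^k)\subset U$, and extend the map $x\mapsto f(x,2^{-k})$ from $F_k$ to a map $g\colon B\to U$. By Lemma~\ref{l:degree}\eqref{d:convex}, we have $x_{s'}=\ell(g|_{B_{s'}})$ for all $s'\in T$ with $|s'|\le k$.

The compact set $B_s\cap g^{-1}(f(\tau))$ misses $F_k$. It is therefore covered by finitely many of the open discs $\Int B_{sj}$ with $sj\in T$. By Lemma~\ref{l:degree}\eqref{d:add}, $x_s$ is the sum of the corresponding numbers $x_{sj}$. So $x_s\ne0$ implies $x_{sj}\ne0$ for some $sj\in T$, and $T$ has an infinite branch.
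\end{proof}

\subsection{ANRs in $\R^m$}
Let $m\ge4$, $a=\lfloor m/2\rfloor$, and $b=\lceil m/2\rceil$. The previous construction has arbitrarily small $2$--cycles, so it does not produce ANRs. We replace the sets $F_k$ by cells that impose the same relations only up to divisibility.

Choose non-degenerate closed intervals $I_s$ and $J_s$, with $I_\varnothing=[0,1]$, such that $J_s,I_{s0},I_{s1},\dots$ are disjoint subsets of $\Int I_s$. Consider the rectangles
\[
B_s=I_s\times[0,1+2^{-|s|}],\qquad B'_s=J_s\times[0,1],
\]
and write $B=B_\varnothing$. Let $\beta_s$ be the arc formed by the three sides of $B'_s$ other than the bottom one.

Enumerate $\seq$ as $s_0,s_1,\dots$, so that each sequence comes after its proper initial segments. For a tree $T$, let $T_k=T\cap\{s_0,\dots,s_k\}$, and let
\[
G_k=\bigcup_{s\in T_k}(\partial B_s\cup\partial B'_s).
\]
This is a finite connected graph. For $s\in T_k$, let $R_{s,k}$ be the closure of $B_s\setminus\bigcup_{sj\in T_k}B_{sj}$. For fixed $k$, the sets $R_{s,k}$ are PL discs with disjoint interiors, and $B'_s\subset R_{s,k}$.

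Define $\varphi_k\colon G_k\to G_k\subset G_{k+1}$ to be the identity outside the arcs $\beta_s$. It sends $\beta_s$ to an edge path in $\partial R_{s,k}\cup\beta_s$ with the same endpoints, chosen so that
\[
(\varphi_k)_*[\partial B'_s]=(k+2)[\partial B'_s]+[\partial R_{s,k}].
\]
All choices are made to depend only on $s$, $k$, and $T_k$.

Let $M_T$ be the mapping telescope of $G_0\to G_1\to\cdots$, with $G_k$ at level $k$, and let $Z_T=M_T\cup\{p\}$ be its one-point compactification. Fix a homeomorphism $\partial B\cong S^1$. We identify $(\partial B\times[0,\infty))\cup\{p\}\subset Z_T$ with the unit disc $D^2\subset\R^2$ via $(\theta,t)\mapsto e^{-t}\theta$. Finally, set
\[
D=D^2\times[-1,1]^{a-2}\subset\sigma,\qquad X_T=P\cup_D\big(Z_T\times[-1,1]^{a-2}\big).
\]

\begin{lemma}\label{l:anr}
The space $Z_T$ is contractible, and $X_T$ is a connected ANR of dimension $\lceil m/2\rceil$.
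\end{lemma}

\begin{proof}
Flowing along the telescope contracts $Z_T$ to $p$ without decreasing levels. So it also contracts a basis of neighbourhoods of $p$, each within itself. Away from $p$, the space $Z_T$ is a locally finite $2$--complex. Thus $Z_T$ is a locally contractible compactum of dimension $2$, and hence an ANR. Its product with a cube is an ANR, as is the union of two ANRs that meet in an ANR; see~\cite[Chapters~IV and~V]{Borsuk}.
\end{proof}

\begin{lemma}\label{l:hom}
If there is a homomorphism $\lambda\colon H_1(M_T)\to\Z$ with $\lambda[\partial B]\ne0$, then $T$ has an infinite branch.
\end{lemma}

\begin{proof}
For $s\in T$, the number $x_s=\lambda[\partial B_s]$ does not depend on the level at which $\partial B_s$ is placed. For $s\in T_k$, let $w_{s,k}$ be the value of $\lambda$ on $\partial B'_s$ at level $k$. By the definition of $\varphi_k$,
\[
w_{s,k}=(k+2)\,w_{s,k+1}+x_s-\sum_{sj\in T_k}x_{sj}.
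\]
Suppose that $x_{sj}=0$ for all $j$ with $sj\in T$. Then $|w_{s,k+1}|\le(|w_{s,k}|+|x_s|)/(k+2)$. This shows first that the sequence $(w_{s,k})_k$ is bounded, and then that it tends to zero. Its terms are integers, so they vanish for large $k$, and $x_s=0$.

Hence $x_s\ne0$ implies $x_{sj}\ne0$ for some $sj\in T$, and we conclude as before.
\end{proof}

To embed $X_T$ we need two standard facts from PL topology~\cite{RS}. We include their proofs.

\begin{lemma}\label{l:disc}
Let $C$ be a PL $4$--ball, $\Gamma\subset\partial C$ a finite graph, and $\omega$ a closed edge path in $\Gamma$. The complex obtained by attaching a $2$--cell to $\Gamma$ along $\omega$ has a PL embedding in $C$ that is the identity on $\Gamma$ and takes the open cell into $\Int C$.
\end{lemma}

\begin{proof}
Take a neighbourhood of $\Gamma$ in $\partial C$ made of a ball about each vertex and a tube about each edge. Choose a knot $\kappa_1$ in it that follows $\omega$, crossing the tubes in parallel straight strands and the balls in disjoint arcs. Scaling the balls and the cross-sections of the tubes by $\delta\in(0,1]$ gives knots $\kappa_\delta$, which converge to $\omega$ as $\delta\to0$. In a collar $\partial C\times[0,1]$, the union of the knots $\kappa_\delta\times\{\delta\}$ is an annulus attached to $\Gamma$ along $\omega$. We cap it with the cone on $\kappa_1$ in the remaining ball.
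\end{proof}

\begin{lemma}\label{l:push}
Let $N\subset\R^4$ be a closed $2$--dimensional subpolyhedron that collapses to $N_0$ in finitely many steps, and let $Y$ be the closure of $N\setminus N_0$. For every neighbourhood $O$ of $Y\cap N_0$, there is a PL homeomorphism of $\R^4$ that fixes $N_0$ pointwise and maps $Y$ into $O$.
\end{lemma}

\begin{proof}
Triangulate $\R^4$ so that the collapse is simplicial. Consider first a single collapse, across a simplex $v*F$ from its free face $F$, and let $c$ be the barycentre of $F$. The star of $F$ is $\partial F*(c*\lk F)$, and its interior misses $N_0$. Choose a PL homeomorphism of the ball $c*\lk F$ that fixes its boundary and shrinks the segment $c*v$ into a small neighbourhood of $v$. Its join with the identity of $\partial F$, extended by the identity, moves $v*F$ as close to $v*\partial F$ as we like.

In general, let $N\searrow N_1$ be the first step. By induction, there is a PL homeomorphism $h_1$ that fixes $N_0$ and maps $Y\cap N_1$ into $O$. Precompose it with one that fixes $N_1$ and moves the first simplex into $h_1^{-1}(O)$.
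\end{proof}

We now realise $M_T$ as a closed subpolyhedron of $\R^4=\R^2\times\R\times\R$. Apart from the graphs $G_k\times\{k\}$ and product pieces, $M_T$ consists of one $2$--cell $e_{s,k}$ for each $k$ and each $s\in T_k$. This cell is attached along $\beta_s\times\{k\}$, two vertical edges, and $\varphi_k(\beta_s)\times\{k+1\}$.

We embed the graphs and the product pieces by $(x,t)\mapsto(x,0,t)$. The attaching path of $e_{s,k}$ then lies in the boundary of the $4$--ball
\[
C_{s,k}=R_{s,k}\times[0,1]\times[k,k+1].
\]
By Lemma~\ref{l:disc}, we can place the open cell $e_{s,k}$ in $\Int C_{s,k}$. These interiors are disjoint and miss $\R^2\times\{0\}\times\R$, so we obtain an embedding. The part of $M_T$ at levels at most $k$ depends only on $T_k$. Thus $Z_T$ lies in the one-point compactification of $B\times[0,1]\times[0,\infty)$, and Remark~\ref{r:borel} applies.

\begin{prop}\label{p:branch}
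If $T$ has an infinite branch, there is an embedding $j\colon Z_T\to\R^2\times\R^2$, with image in the ball of radius $4$, that is the identity on $D^2$ and such that $j(Z_T\setminus D^2)$ misses $\R^2\times\{0\}$ and $\{0\}\times\R^2$.
\end{prop}

\begin{proof}
Let $\xi$ be an infinite branch. Choose $z_1\in\bigcap_dI_{\xi|d}$ and put $z=(z_1,\tfrac12)$. The point $z$ is interior to every $B_{\xi|d}$ and lies in no $G_k$. We first move $M_T$ off the plane $L=\{z\}\times\R\times\R$.

Let $k_d$ be the least $k$ with $\xi|d\in T_k$, so that $0=k_0<k_1<\cdots$. We have $z\in R_{s,k}$ only if $s=\xi|d$ and $k_d\le k<k_{d+1}$ for some $d$. For each $d$, let $Y_d^\circ$ be the union of the open cells $e_{s,k}$ and the open edges $\beta_s\times\{k\}$, with $s=\xi|d$ and $k_d\le k<k_{d+1}$. Then $M_T\cap L\subset\bigcup_dY_d^\circ$.

Let $N=M_T\cup(\partial B\times\{0\}\times\R)$, and fix $d$ and $s=\xi|d$. The edge $\beta_s\times\{k_d\}$ is a free face of $e_{s,k_d}$, because $s$ enters the construction only at level $k_d$. Once this cell has been collapsed, $\beta_s\times\{k_d+1\}$ is a free face of $e_{s,k_d+1}$, and so on. Hence $N$ collapses to $N\setminus Y_d^\circ$. The frontier of $Y_d^\circ$ in $N$ lies in $G_{k_{d+1}}\times\{0\}\times[k_d,k_{d+1}]$, and so it misses $L$.

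By Lemma~\ref{l:push}, we can re-embed $N$ so that $N\setminus Y_d^\circ$ stays fixed and $Y_d^\circ$ is moved off $L$, to levels greater than $k_d-1$. The closure of each $Y_d^\circ$ is disjoint from the other sets $Y_{d'}^\circ$, so we may do this for $d=0,1,2,\dots$ in turn. Each point is moved at most once, and each compact set is affected by finitely many steps. The result is a continuous injection $\iota\colon N\to\R^4\setminus L$ that fixes $\partial B\times\{0\}\times\R$. On $M_T$, the level of $\iota(x)$ is greater than $-1$ and tends to infinity with the level of $x$.

Write each $x\in\R^2\setminus\{z\}$ as $z+e^\rho(\theta-z)$, with $\rho\in\R$ and $\theta\in\partial B\cong S^1$. The map
\[
\Theta(x,y,t)=e^{-t}\left(\theta,\ \frac{(\rho,y)}{1+|(\rho,y)|}\right)
\]
is a homeomorphism from $\R^4\setminus L$ onto $\{(u,v)\in\R^2\times\R^2\mid|v|<|u|\}$. It takes $\partial B\times\{0\}\times\R$ onto $(\R^2\setminus\{0\})\times\{0\}$. Set $j=\Theta\circ\iota$ on $M_T$, and $j(p)=0$. This is a continuous injection of the compactum $Z_T$, its image has norm at most $e\sqrt2<4$, and it has the other stated properties by construction.
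\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees} for $m\ge4$]
Write $Z'=Z_T\times[-1,1]^{a-2}$. Suppose that $T$ has an infinite branch, and let $j=(j_1,j_2)$ be given by Proposition~\ref{p:branch}. Then
\[
Z'\to(\R^2\times\R^{a-2})\times(\R^2\times\R^{b-2}),\qquad(x,u)\mapsto\big(j_1(x),u,j_2(x),0\big)
\]
satisfies the conditions of Remark~\ref{r:embed}. So $X_T$ embeds in $\R^m$.

Conversely, let $f\colon X_T\to\R^m$ be an embedding. In $X_T$, the sets $Z'$ and $\tau$ meet only at the point $p'=(p,0)$, which is interior to $\tau$. Thus $f$ maps $(Z',Z'\setminus\{p'\})$ to $(V,W)$. Since $Z_T$ is contractible, we may form the composition
\[
\lambda\colon H_1(M_T)\cong H_2(Z_T,M_T)\longrightarrow H_a(Z',Z'\setminus\{p'\})\xrightarrow{\ \ell\circ f_*\ }\Z,
\]
in which the middle map is the cross product with the fundamental class of the cube. We have $\lambda[\partial B]=\pm\ell(f|_D)$, which is non-zero by Proposition~\ref{p:forced}. By Lemma~\ref{l:hom}, $T$ has an infinite branch.
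\end{proof}

Lemma~\ref{l:disc} uses four dimensions, and our argument does not decide the case $m=3$ of Theorem~\ref{thm:main}\eqref{i:anr}.

\begin{question}
Is the set of ANRs that embed in $\R^3$ a Borel subset of $\K$?
\end{question}

\begin{thebibliography}{MTW11}

\bibitem[Bor67]{Borsuk}
K.~Borsuk, \emph{Theory of retracts}, Monografie Matematyczne 44, PWN, Warsaw, 1967.

\bibitem[CJM77]{CJM}
J.~J. Charatonik, L.~T. Januszkiewicz, and T.~Ma\'ckowiak, \emph{An uncountable collection of nonplanable smooth dendroids}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 25 (1977).

\bibitem[Cla37]{Claytor}
S.~Claytor, \emph{Peanian continua not imbeddable in a spherical surface}, Ann. of Math. 38 (1937), 631--646.

\bibitem[DM04]{DM}
U.~B. Darji and A.~Marcone, \emph{Complexity of curves}, Fund. Math. 182 (2004), 79--93.

\bibitem[DV20]{DV}
J.~Dud\'ak and B.~Vejnar, \emph{The complexity of homeomorphism relations on some classes of compacta with bounded topological dimension}, arXiv:2012.07327.

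\bibitem[Kec95]{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[Kur30]{Kur30}
K.~Kuratowski, \emph{Sur le probl\`eme des courbes gauches en topologie}, Fund. Math. 15 (1930), 271--283.

\bibitem[Kur68]{Kur68}
K.~Kuratowski, \emph{Topology, Vol.~II}, Academic Press and PWN, 1968.

\bibitem[Mat03]{Mat}
J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam theorem}, Universitext, Springer, 2003.

\bibitem[MM07]{MM}
V.~Mart\'inez-de-la-Vega and J.~M. Mart\'inez-Montejano, \emph{Open problems on dendroids}, in: Open problems in topology II, Elsevier, 2007.

\bibitem[MR04]{MR}
A.~Marcone and C.~Rosendal, \emph{The complexity of continuous embeddability between dendrites}, J. Symbolic Logic 69 (2004), 663--673.

\bibitem[MS06]{MS}
S.~A. Melikhov and E.~V. Shchepin, \emph{The telescope approach to embeddability of compacta}, arXiv:math/0612085.

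\bibitem[MTW11]{MTW}
J.~Matou\v{s}ek, M.~Tancer, and U.~Wagner, \emph{Hardness of embedding simplicial complexes in $\R^d$}, J. Eur. Math. Soc. 13 (2011), 259--295.

\bibitem[RS72]{RS}
C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem[Umm73]{Ummel}
B.~R. Ummel, \emph{Imbedding classes and $n$-minimal complexes}, Proc. Amer. Math. Soc. 38 (1973), 201--206.

\bibitem[Zak69]{Zaks}
J.~Zaks, \emph{On minimal complexes}, Pacific J. Math. 28 (1969), 721--727.

\end{thebibliography}

\end{document}
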